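# Monotone Sobolev functions in ℝⁿ: sharp level-set theorems and analytic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Ntalampekos's theorem on level sets of monotone Sobolev functions from the plane to ℝⁿ, under the optimal smoothness hypothesis $W^{n-1,1}$. For $n\ge3$ we show that manifold level sets require smoothness of order $n$, exactly as without monotonicity. We also prove that, in every dimension and for every $1\le p<\infty$, monotone $W^{1,p}$ functions are uniform and strong limits of real-analytic monotone functions with the same boundary values. In simply connected planar domains, the approximants to a nonconstant function can be chosen without critical points.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be open. A continuous function $u:\Omega\to\mathbb R$ is *monotone* if
$$\max_{\overline U}u=\max_{\partial U}u\quad\text{and}\quad\min_{\overline U}u=\min_{\partial U}u$$
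for every nonempty open $U\Subset\Omega$. Say that a subset of $\Omega$ *escapes* if it is not relatively compact in $\Omega$. The maximum principle is equivalent to the statement that every component of every set $\{u>t\}$ escapes. The minimum principle is equivalent to the same statement for $\{u<t\}$.

A *saddle* is a nondegenerate critical point with indefinite Hessian. A smooth function whose critical points are all saddles has no local extrema, so it is monotone. We write
$$L_t=u^{-1}(t),\qquad E_p(u)=\int_\Omega|\nabla u|^p,\qquad \|h\|=\sup_\Omega|h|+\|\nabla h\|_{L^p(\Omega)}.$$

### Previous results

**Level sets.** Ntalampekos [N, Theorem 1.4] proved that if $n=2$ and $u\in W^{1,1}_{\rm loc}$ is monotone, then almost every $L_t$ is an embedded topological 1-manifold. He asked for analogues in higher dimensions [N, Question 1.8].

For $n\ge3$, Zhong [Z, Theorem 5] constructed a Lipschitz monotone function with an interval of non-manifold levels. On the other hand, Bourgain, Korobkov and Kristensen [BKK] proved that almost every level of any $W^{n,1}$ function is a $C^1$ manifold. These results leave open the whole range between Lipschitz and $W^{n,1}$.

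**Approximation.** Let $1<p<\infty$. Approximation by monotone $C^{1,\alpha}_{\rm loc}$ functions, with the same boundary values and no larger energy, is due to Ntalampekos for $n=2$ [N, Theorem 1.6] and to Zhong for all $n$ [Z, Theorem 1]. In the plane, $C^\infty$ approximation is proved in [N] for $p=2$ and in [Z, Theorem 4] for $1<p<\infty$.

For $n\ge3$, Zhong [Z, §1.4] explicitly leaves open both $C^\infty$ approximation and approximation by functions that are $p$-harmonic on most of $\Omega$. None of these approximation theorems covers $p=1$.

### New results

Call a set $A$ *locally connected at* $x\in\overline A$ if every neighbourhood $U$ of $x$ contains a neighbourhood $V$ such that $A\cap V$ lies in one component of $A\cap U$.

**Theorem 1.** *Let $u\in W^{n-1,1}_{\rm loc}(\Omega)$ be monotone. For almost every $t$:*

1. *$L_t$ is the common boundary in $\Omega$ of $\{u>t\}$ and $\{u<t\}$;*
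2. *each of the sets $L_t$, $\{u>t\}$ and $\{u<t\}$ is locally connected at every point of $L_t$.*

For $n=2$ the hypothesis is that of [N], and the conclusions force $L_t$ to be a 1-manifold (see §2). Thus Theorem 1 contains the planar theorem. For $n\ge3$, the order of smoothness cannot be lowered, and the conclusion cannot be upgraded to "manifold".

**Theorem 2.** *Let $n\ge3$ and $Q=(0,1)^n$. There are monotone surjections $u_1,u_2:Q\to(0,1)$ with the following properties.*

(a) *$u_1\in C^{n-2,\alpha}(\overline Q)$ for all $\alpha<1$, and $u_1^{-1}(t)$ is not locally connected for almost every $t\in(0,1)$.*

(b) *$u_2\in C^{n-1,\alpha}(\overline Q)$ for all $\alpha<1$, it has no local extrema in $Q$, and $u_2^{-1}(t)$ is not a topological manifold for almost every $t\in(0,1)$.*

For monotone functions in dimension $n\ge3$, both thresholds are therefore determined.

| Property of almost every level | Holds in | Can fail in |
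|---|---|---|
| locally connected | $W^{n-1,1}_{\rm loc}\supset C^{n-2,1}$ (Theorem 1) | $\bigcap_{\alpha<1}C^{n-2,\alpha}$ |
| manifold | $W^{n,1}_{\rm loc}\supset C^{n-1,1}$ ([BKK]) | $\bigcap_{\alpha<1}C^{n-1,\alpha}$ |

The next theorem settles the smooth approximation problem.

**Theorem 3.** *Let $\Omega\subset\mathbb R^n$ be a bounded domain, $1\le p<\infty$ and $\varepsilon>0$. Let $u\in W^{1,p}(\Omega)$ be monotone and nonconstant. There is a real-analytic function $v$ on $\Omega$, all of whose critical points are saddles, such that*
$$v-u\in W^{1,p}_0(\Omega),\qquad\|v-u\|<\varepsilon.$$
*If $u$ does not minimize $E_p$ in $u+W_0^{1,p}(\Omega)$, one can also have $E_p(v)<E_p(u)$.*

*Instead of analyticity, one may require that $v$ be $C^\infty$ on $\Omega$ and locally affine, hence $p$-harmonic, on an open set of measure greater than $|\Omega|-\varepsilon$.*

For $p>1$ minimizers are unique, so the exception in the energy statement is unavoidable. The theorem fails for $p=\infty$, as $\max(x_1,0)$ shows. For disconnected $\Omega$, apply it on each component where $u$ is nonconstant.

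**Theorem 4.** *In Theorem 3, assume also that $\mathbb R^n\setminus\Omega$ is connected.*

(a) *The analytic function $v$ can be chosen without critical points in any prescribed compact set $K\subset\Omega$.*

(b) *If $n=2$, it can be chosen without any critical points.*

(c) *If $\Omega$ is Lipschitz and $u\in C(\overline\Omega)$, then $u$ is a limit, uniformly and in $W^{1,p}(\Omega)$, of polynomials without critical points in $\overline\Omega$.*

Boundary values are not preserved in (c). We do not decide whether (b) holds for $n\ge3$.

**Sources of ideas.** The examples build on Whitney's counterexample to Sard's theorem [W2], in Grinberg's additive form [G]. Small essential loops also detect the non-manifold points in [Z]. The truncation in §4.1 goes back to Lebesgue [L]; see also [HM]. Harmonic replacement between two levels is used in [N]. Pushing critical points to infinity is a classical device on open manifolds, which we combine here with control of the Sobolev norm.

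## 2. Proof of Theorem 1

**Lemma 5.** *Let $\Omega$ be bounded with connected complement, and let $u$ be monotone in $\Omega$. Then no component of a level set of $u$ is compact.*

*Proof.* Suppose $C$ is a compact component of $L_t$. Since $L_t$ is locally compact, $C$ lies in a compact, relatively open subset of $L_t$ (Šura-Bura's theorem). Hence there is a smoothly bounded connected open set $U\Subset\Omega$ with $C\subset U$ and $\partial U\cap L_t=\emptyset$.

Let $\Sigma$ be the outer component of $\partial U$, and let $U'\supset U$ be the bounded component of $\mathbb R^n\setminus\Sigma$. The set $\mathbb R^n\setminus\Omega$ is connected, unbounded and disjoint from $\Sigma$, so $U'\Subset\Omega$. The function $u-t$ has a constant strict sign on $\Sigma$, and therefore on $U'$. This contradicts $C\subset U'$. ∎

We use the following result from [BKK, §5]: *if $m\ge2$ and $f\in W^{m,1}(\mathbb R^m)$ is continuous, then almost every level of $f$ is a finite disjoint union of compact $C^1$ hypersurfaces without boundary.*

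**Step 1: finitely many components.** By Fubini's theorem in polar coordinates, $u$ restricts to a $W^{n-1,1}$ function on almost every small sphere with a given centre. Choose a countable base $\mathcal B$ of balls $B\Subset\Omega$ such that $u|_{\partial B}\in W^{n-1,1}(\partial B)$.

If $n\ge3$, apply [BKK] with $m=n-1$ in charts of $\partial B$, after multiplying by cutoffs. For almost every $t$, the set $L_t\cap\partial B$ is then a compact $C^1$ hypersurface of $\partial B$, possibly empty. If $n=2$, it is finite for almost every $t$ by Banach's indicatrix theorem.

Thus, for almost every $t$ and all $B\in\mathcal B$, each of $L_t$, $\{u>t\}$ and $\{u<t\}$ meets $\partial B$ in a set with finitely many components.

Every component of $\overline B\cap\{u>t\}$ or $\overline B\cap\{u<t\}$ meets $\partial B$, by monotonicity. The same holds for $\overline B\cap L_t$, by Lemma 5 applied in $B$. So these three sets also have finitely many components.

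**Step 2: discarding countably many values.** For each $B\in\mathcal B$, discard $\max_{\overline B}u$ and $\min_{\overline B}u$. For each pair of rational points $q,q'\in B$, discard also
$$\sup_\gamma\min_\gamma u\qquad\text{and}\qquad\inf_\gamma\max_\gamma u,$$
where $\gamma$ ranges over paths in $\overline B$ from $q$ to $q'$.

Let $t$ be a remaining value as in Step 1, and let $x\in L_t$. Then $x$ is not a local extremum, which proves assertion 1.

Let $x\in B\in\mathcal B$. Suppose that $x$ lies in the closures of two distinct components $C,C'$ of $\overline B\cap\{u>t\}$. These components are relatively open in $\overline B$ and path connected. Choose rational points $q\in C\cap B$ and $q'\in C'\cap B$.

Joining $q$ to $q'$ through arbitrarily small balls about $x$ gives $\sup_\gamma\min_\gamma u\ge t$. The reverse inequality holds because $C\ne C'$. So $t$ was discarded, a contradiction.

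Hence exactly one of the finitely many components has $x$ in its closure, and a small neighbourhood of $x$ misses all the others. The same argument applies to $\{u<t\}$. The components of $\overline B\cap L_t$ are closed and finite in number, so a small neighbourhood of $x$ meets only one of them. Since $B$ can be arbitrarily small, assertion 2 follows. ∎

**Recovering the planar theorem.** Let $n=2$, and suppose $L_t$ contains three arcs meeting only at a common endpoint $x$. They cut a small topological disc about $x$ into three sectors. By assertion 1, $L_t$ has empty interior. So two sectors contain sequences tending to $x$ on which $u-t$ has the same strict sign. This contradicts assertion 2.

Each point of the locally compact, locally connected space $L_t$ has a Peano continuum as a neighbourhood. By [N, Lemma 2.4], a Peano continuum without such triods is a point, an arc or a circle. Isolated points and endpoints of $L_t$ are excluded by assertion 1. Thus $L_t$ is a 1-manifold, and it is an embedded submanifold by the Schoenflies theorem.

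In every dimension, almost every $L_t$ also has locally finite $\mathcal H^{n-1}$ measure, by the coarea formula [MSZ].

## 3. Proof of Theorem 2

Fix $m\ge2$ and put $b=2^m$.

**A function of one variable.** Construct a Cantor set $C\subset[0,1]$ whose generation-$k$ intervals $I_\omega$, $\omega\in\{0,1\}^k$, have length $2^{-k}/(k+1)$. The middle gap removed from $I_\omega$ has length
$$g_k=\frac{2^{-k}}{(k+1)(k+2)}.$$
At the point of $C$ with address $(\omega_j)$, set $\varphi=\sum_{j\ge1}\omega_jb^{-j}$.

Choose a smooth bijection $\beta:[0,1]\to[\frac1{b(b-1)},\frac1b]$ with $\beta'>0$ on $(0,1)$ and with all derivatives zero at the endpoints. On the gap $(a,a+g_k)$ of $I_\omega$, set
$$\varphi(a+g_ky)=\sum_{j\le k}\omega_jb^{-j}+b^{-k}\beta(y).$$
Then $\varphi$ is continuous and strictly increasing.

Since $\varphi(C)$ is null, $\varphi(x)=\int_0^x\sum_k\sigma_k$. Here $\sigma_k$ is the smooth function equal to $\varphi'$ on the generation-$k$ gaps and to $0$ elsewhere. For $0<\alpha<1$,
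$$\|\sigma_k\|_{C^{m-2,\alpha}}\lesssim b^{-k}g_k^{-(m-1+\alpha)}\le(k+2)^{2m}2^{-(1-\alpha)k}.\tag{1}$$
This is summable, so $\varphi\in C^{m-1,\alpha}$.

**The base function.** On $[0,1]^m$ put
$$U_0(x)=\sum_{i=1}^m2^{i-1}\varphi(x_i),\qquad V(y)=\sum_{i=1}^m2^{i-1}\beta(y_i).$$
Label the generation-$k$ cube $\prod_iI_{\omega^i}$ by the digits $d_j=\sum_i2^{i-1}\omega^i_j$. Each string $d\in\{0,\dots,b-1\}^k$ occurs exactly once.

Let $G_d=a_d+g_k(0,1)^m$ be the product of the corresponding middle gaps. The cubes $G_d$ are pairwise disjoint, and
$$U_0(a_d+g_ky)=\sum_{j\le k}d_jb^{-j}+b^{-k}V(y).$$
On $(0,1)^m$, the function $V$ takes values in $(0,1)$ and has no critical points.

**Inserting critical points.** Let $0\le\lambda<m$. By [M, Lemma 8.2], there is a smooth $f:\mathbb R^m\to\mathbb R$, equal to $z_1$ outside a compact set, with exactly two critical points. They are nondegenerate, of indices $\lambda$ and $\lambda+1$, and the first has the smaller value.

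For large $R$, choose a chart $O\cong(-R,R)\times\mathbb R^{m-1}$ in $(0,1)^m$ in which $V=s_0+\kappa z_1$ with $\kappa>0$. Replace $z_1$ by $f(z)$ in this formula. This gives $P\in C_c^\infty((0,1)^m)$ such that $V+P$ takes values in $(0,1)$ and has exactly these two critical points. Call their values $s_1<s_2$.

For $s\in(s_1,s_2)$, Morse theory describes $M_s=O\cap\{V+P=s\}$ as follows.

- If $\lambda=0$, it is the disjoint union of $\mathbb R^{m-1}$ and a sphere.
- If $\lambda=1$ and $m\ge3$, it is $\mathbb R^{m-1}$ with two discs removed and a tube $[0,1]\times S^{m-2}$ attached.

Define
$$U(x)=U_0(x)+\sum_{k\ge0}\ \sum_{|d|=k}b^{-k}P\Big(\frac{x-a_d}{g_k}\Big),$$
where $|d|$ is the length of $d$. The $C^{m-1,\alpha}$ norm of the $k$-th inner sum obeys the bound in (1). Hence $U\in C^{m-1,\alpha}$ for all $\alpha<1$. Also, $U$ maps the open cube onto $(0,1)$.

Let $t=\sum_jd_jb^{-j}$ be normal in base $b$, as almost every $t$ is. The cubes $G_{(d_1,\dots,d_k)}$ converge to a point $x_t\in C^m\cap(0,1)^m$ with $U(x_t)=t$. In the $k$-th cube, the equation $U=t$ becomes $V+P=\{b^kt\}$, where the braces denote the fractional part. This number lies in $(s_1,s_2)$ for infinitely many $k$. So $U^{-1}(t)$ contains relatively open copies of manifolds $M_s$ converging to $x_t$.

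**Proof of (a).** Take $m=n-1$, $\lambda=0$ and $u_1(x',x_n)=U(x')$. This function is monotone because it is constant on vertical segments crossing $Q$. Infinitely many spherical components of $U^{-1}(t)$ converge to $x_t$. Therefore $u_1^{-1}(t)=U^{-1}(t)\times(0,1)$ is not locally connected.

**Proof of (b).** Take $m=n$, $\lambda=1$ and $u_2=U$. No point $x\in Q$ is a local extremum:

- In each $G_d$, the critical points have index $1$ or $2$. They are saddles since $n\ge3$.
- If $x\in C^n$, the line through $x$ in direction $e_1$ misses every $G_d$. Along it, $U=U_0$ is strictly increasing.
- Every other point has a neighbourhood on which $U=U_0$.

Consider one of the tubes in $U^{-1}(t)$. Project it onto the circle $[0,1]/\{0,1\}$, and send the rest of $U^{-1}(t)$ to the base point. This map is continuous. It has degree $\pm1$ on a loop in the copy of $M_s$ that passes once through the tube.

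Thus every neighbourhood of $x_t$ contains a loop that is not contractible in $U^{-1}(t)$. This is impossible in a manifold. ∎

## 4. Proof of Theorem 3

A *small modification* is the addition of a function $h\in W^{1,p}_0(\Omega)$ with $\|h\|$ as small as we please. A locally finite sum of compactly supported modifications, with sufficiently small summable norms, is a small modification.

A function is *PL* if it is affine on each simplex of a locally finite triangulation of $\Omega$. We use the standard fact that a continuous function which is locally piecewise affine, with finitely many polyhedral pieces, is PL. This follows by triangulating its graph.

### 4.1. Monotone PL approximation

There are PL functions $f_k$ with $f_k-u\in W^{1,p}_0$ and $\|f_k-u\|\to0$. To construct them, split $u$ by a locally finite partition of unity, mollify each piece, and interpolate it on a fine standard simplicial grid, with summable errors.

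If $u$ is not a minimizer, we can also arrange $E_p(f_k)<E_p(u)$. Indeed, choose $\zeta\in C_c^\infty(\Omega)$ with $E_p(u+\zeta)<E_p(u)$. By convexity, $E_p(u+\zeta/k)<E_p(u)$. Now take $f_k$ sufficiently close to $u+\zeta/k$.

Let $f\in W^{1,p}$ be PL with $|f-u|\le\delta$. Define
$$Tf(x)=\sup\{t<f(x):\text{ the component of }\{f>t\}\text{ containing }x\text{ escapes}\}.$$

**(i) We have $u-\delta\le Tf\le f$.** If $t<u(x)-\delta$, the component of $\{u>t+\delta\}$ containing $x$ escapes and lies in $\{f>t\}$.

**(ii) $Tf$ is PL, and $\nabla Tf\in\{\nabla f,0\}$ almost everywhere.** For a closed simplex $\sigma$, the set $\sigma\cap\{f>t\}$ is convex, so it lies in one component of $\{f>t\}$. Consequently $Tf=\min(f,c_\sigma)$ on $\sigma$, where $c_\sigma=\max_\sigma Tf$.

**(iii) We have $f-Tf\in W^{1,p}_0$.** Take a compact exhaustion $(K_j)$ of $\Omega$. Define $T_jf$ by replacing "escapes" with "is not contained in $K_j$". Then $T_jf=f$ off $K_j$, and $T_jf\downarrow Tf$ pointwise. As in (ii), $T_jf=\min(f,c_{\sigma,j})$ on $\sigma$, with $c_{\sigma,j}\downarrow c_\sigma$. Dominated convergence gives $T_jf\to Tf$ in $W^{1,p}$.

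**(iv) $Tf$ satisfies the maximum principle.** If $t<s<Tf(x)$, the component of $\{f>s\}$ containing $x$ escapes, and $Tf\ge s>t$ on it.

**(v) If $f$ satisfies the minimum principle, so does $Tf$.** Suppose $U\Subset\Omega$ is a component of $\{Tf<t\}$. On $\partial U$ we have $f\ge Tf=t$, so $f\ge t$ on $\overline U$. For $s<t$, the connected set $\overline U$ lies in one component of $\{f>s\}$. This component escapes because $Tf=t$ on $\partial U$. Hence $Tf\ge t$ on $U$, a contradiction.

Put $w_k=-T(-Tf_k)$, using $-u$ as the comparison function in the second application of $T$. By (i)–(v), $w_k$ is monotone and PL, $w_k-u\in W^{1,p}_0$, and $w_k\to u$ uniformly. Since $\nabla w_k\in\{\nabla f_k,0\}$ almost everywhere,
$$E_p(f_k-w_k)=E_p(f_k)-E_p(w_k).$$
Lower semicontinuity under $L^1$ convergence, which also holds for $p=1$, gives $\liminf E_p(w_k)\ge E_p(u)$. Hence $E_p(f_k-w_k)\to0$, and so $\|w_k-u\|\to0$.

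Fix $w=w_k$ with $k$ large. It is nonconstant, and $E_p(w)\le E_p(f_k)$. All later changes are small modifications, so they preserve a strict energy inequality.

### 4.2. Removing plateaus

Fix a triangulation on whose simplices $w$ is affine. Its graph of vertices and edges is connected and locally finite.

**Lemma 6.** *After a small modification of the vertex values, adjacent vertices have different values, and every vertex has both a higher and a lower neighbour.*

*Proof.* A *plateau* is a maximal connected set of vertices on which $w$ is constant. A vertex of a plateau is an *upper exit* if it has a higher neighbour, and a *lower exit* if it has a lower neighbour. Call a plateau *good* if it is finite and has exits of both kinds.

Every plateau has an exit, since $w$ is nonconstant. Every finite plateau is good, by monotonicity applied to the union of the open stars of its vertices.

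We subdivide each plateau separately. The changes at each vertex are taken small enough to preserve all existing strict inequalities along edges, and to make the total a small modification.

*An infinite plateau $P$ can be split into good plateaus.* By symmetry, assume that $P$ has a lower exit $b$. Put $F_0=\emptyset$. For $j\ge1$, let $F_j$ be the ball of radius $j$ about $b$ in the graph $P$, together with the finite components of its complement in $P$. These sets are finite, connected and increasing, and they exhaust $P$. All components of $P\setminus F_j$ are infinite.

Subtract $\tau_j$ from $w$ on $F_j\setminus F_{j-1}$, where $\tau_1>\tau_2>\dots>0$ are small. A new plateau $P'$ is a component of some $F_j\setminus F_{j-1}$. It contains $b$ if $j=1$, and is adjacent to $F_{j-1}$ otherwise. So it has a lower exit. It is also a finite subset of an infinite component of $P\setminus F_{j-1}$. It is therefore adjacent to $P\setminus F_j$, and has an upper exit.

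*A good plateau $P$ with at least two vertices can be split into smaller good plateaus.* First, $P$ has at least two exits. If $a$ were the only exit, its link would contain vertices both inside and outside $P$. The link is connected because $n\ge2$. Some edge of the link would then provide a second exit.

We can therefore choose an upper exit $a$ and a lower exit $b\ne a$. Let $h:P\to[0,1]$ satisfy $h(a)=1$ and $h(b)=0$, and let it equal the average over its neighbours in $P$ at every other vertex. Add a small positive multiple of $h$ to $w$.

Each new plateau $P'$ is a proper subset of $P$. It thus contains a vertex $y$ with a neighbour in $P$ at which $h$ has a different value. If $a,b\notin P'$, the averaging property makes $y$ an exit of both kinds. If $a\in P'$, then $a$ is an upper exit and $y$ is a lower exit. The case $b\in P'$ is symmetric.

Repeating this finitely often in each good plateau leaves only good one-vertex plateaus. ∎

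### 4.3. Resolving the vertices

Call a locally Lipschitz function $g$ *regular at $x$* if there is a vector $e$ with $e\cdot\nabla g\ge1$ almost everywhere near $x$. For a $C^1$ function this means $\nabla g(x)\ne0$.

The regular set is open. Regularity on a compact set persists under perturbations with small Lipschitz constant. On the regular set, a partition of unity gives a smooth vector field $X$ with $Xg\ge1$ almost everywhere.

The function $w$ from Lemma 6 is regular at every point $x$ that is not a vertex. Indeed, $x$ lies in the relative interior of a face of positive dimension, and every $n$-simplex near $x$ contains that face. We may take $e$ parallel to an edge of the face.

Near a vertex $a$ we have $w(a+y)=w(a)+g(y)$, where $g$ satisfies the hypotheses of the next lemma.

**Lemma 7.** *Let $g:\mathbb R^n\to\mathbb R$ be Lipschitz, positively homogeneous of degree one, and regular off the origin. Suppose that it takes both signs. Then there is a Lipschitz function $G$, equal to $g$ outside a compact set, that is regular except at finitely many points. Near each of these points $G$ is smooth, and the point is a saddle.*

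*Proof.* Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$.

*Smoothing the cone.* Choose a smooth vector field $X$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree zero, with $Xg\ge1$ almost everywhere. Let
$$f(x)=\int_{SO(n)}g(Ax)\rho(A)\,dA,$$
where $\rho$ is a smooth probability density concentrated near the identity. The function $f$ is homogeneous of degree one. It is smooth off the origin because $SO(n)$ acts transitively on spheres.

If $\rho$ is sufficiently concentrated, then $f$ takes both signs, $Xf\ge\frac12$, and $f-g$ is as small as we wish on $B_2$. We may therefore assume that $g_1=g+\chi(f-g)$ satisfies $Xg_1\ge\frac14$ almost everywhere.

It suffices to prove the lemma for $f$. Indeed, if $F$ is the resulting function, we replace $g_1=f$ in $B_1$ by $rF(x/r)$ with $r$ small.

*Harmonic replacement.* The set $D=\{|f|<1\}$ is star-shaped, hence connected, and has smooth boundary. Perron's method gives a harmonic function $H$ on $D$ with $|H|\le1$ and $H=f$ on $\partial D$. It is smooth up to the boundary. It is nonconstant because both boundary values $\pm1$ occur.

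By Hopf's lemma, $\nabla H$ is a positive multiple of $\nabla f$ on $\partial D$. Extend $H$ by $f$ outside $D$. The extension is locally Lipschitz and is regular at every point outside $D$, including the points of $\partial D$.

We claim that
$$|\nabla H(x)-\nabla f(x)|\to0\qquad\text{as }|x|\to\infty\text{ in }D.\tag{2}$$
Let $x_j\in D$ tend to infinity. We have $|\nabla f|\ge c>0$ and $|\nabla^kf(x)|\le C_k|x|^{1-k}$. After passing to a subsequence, $f(x_j+\cdot)$ therefore converges locally smoothly to a nonconstant affine function $\ell$. The domains $D-x_j$ converge locally smoothly to the slab $\{|\ell|<1\}$.

By the interior and boundary Schauder estimates [GT, Chapter 6], a further subsequence of $H(x_j+\cdot)$ converges locally in $C^1$ up to the boundary. The limit is bounded and harmonic in the slab, and equals $\ell$ on its boundary. Its difference from $\ell$ vanishes, by odd reflection and Liouville's theorem. This proves (2).

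*Cutting off.* Put $F_0=f+\chi(x/R)(H-f)$. By (2) and $|H-f|\le2$, for large $R$ we have $XF_0\ge\frac14$ almost everywhere on $\{|x|>R/2\}$. The non-regular set $Z$ of $F_0$ is thus a compact subset of $D\cap B_R$, where $F_0=H$ is harmonic.

Choose $\psi\in C_c^\infty(D\cap B_R)$ equal to $1$ on an open neighbourhood $N$ of $Z$. By Sard's theorem, $\nabla H|_D$ has arbitrarily small regular values $\xi$. Set
$$F(x)=F_0(x)-\psi(x)\,\xi\cdot x.$$
For small $\xi$, this function is regular outside $N$. In $N$ it is harmonic and its critical points are nondegenerate. They form a compact discrete set, hence a finite set. Their Hessians have trace zero, so they are saddles. ∎

Near each vertex $a$, replace $w(a+y)$ by $w(a)+rG(y/r)$, with $G$ and $r$ depending on $a$. The change is supported in a ball of radius $O(r)$ and has norm $O(r+r^{n/p})$. Choose these balls disjoint, locally finite and of small total measure.

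This gives a small modification $\widetilde w$ that is regular off a closed discrete set $S\subset\Omega$ of smooth saddles. It is locally affine on an open set of nearly full measure.

### 4.4. Smoothing

Choose a smooth vector field $X$ on $\Omega\setminus S$ with $X\widetilde w\ge1$ almost everywhere. Take a locally finite smooth partition of unity $(\psi_j)$ with compact supports. Arrange that near each point of $S$ one of the $\psi_j$ equals $1$, and that this $\psi_j$ is supported where $\widetilde w$ is smooth.

For these indices put $v_j=\widetilde w$. For the others, let $v_j$ be the mollification of $\widetilde w$ with a radial kernel of radius $r_j$. If $r_j$ is small, then $Xv_j\ge\frac12$ on $\operatorname{supp}\psi_j$.

For sufficiently small radii, $v=\sum_j\psi_jv_j$ is a small modification of $\widetilde w$, and
$$Xv=\sum_j\psi_jXv_j+\sum_j(v_j-\widetilde w)X\psi_j\ge\tfrac14\qquad\text{on }\Omega\setminus S.$$
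Thus $v$ is smooth, and its only critical points are the saddles in $S$. Radial mollification preserves affine functions. Taking $\sup_j r_j$ small therefore proves the $C^\infty$ version of Theorem 3.

Finally, apply Whitney's theorem [W1, Lemma 6]: *for every positive continuous function $\eta$ on $\Omega$, there is a real-analytic $\widehat v$ with $|\partial^\alpha(\widehat v-v)|<\eta$ for all $|\alpha|\le2$.*

The condition "the gradient is nonzero, or the Hessian is nondegenerate and indefinite" is open in the 2-jet. It therefore holds everywhere for $\widehat v$ if $\eta$ is small enough. If also $\eta\le\delta\operatorname{dist}(\cdot,\partial\Omega)$ with $\delta$ small, then $\widehat v-v$ lies in $W_0^{1,p}$ and has small norm. This proves Theorem 3. ∎

## 5. Proof of Theorem 4

We first show that a saddle can be moved along its level set at arbitrarily small cost.

**Lemma 8.** *Let $v$ be smooth, with only saddles as critical points. Let $\gamma\subset\{v=c\}$ be a continuum containing exactly one critical point $a$. Let $N\Subset\Omega$ be an open neighbourhood of $\gamma$, and let $\varepsilon>0$.*

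*There is a connected open set $N'$ with $\gamma\subset N'\subset N$ and the following property. For every diffeomorphism $\Phi$ compactly supported in $N'$, there is a smooth function $v_1$ such that:*

- *$v_1$ has the same critical points as $v$, and they are saddles;*
- *$v_1=c$ on $\{v=c\}$;*
- *$v_1\circ\Phi-v\in C_c^\infty(N)$ and $\|v_1\circ\Phi-v\|<\varepsilon$.*

*Proof.* We may assume that $c=0$ and that $a$ is the only critical point in $N$. Choose $\chi_0\in C_c^\infty(N;[0,1])$ equal to $1$ near $\gamma$. Choose a smooth vector field $X$, compactly supported in $N$, with $Xv=1$ near $\operatorname{supp}\nabla\chi_0$. Let $\Psi_s$ be its flow, and put
$$\chi(x)=\chi_0(\Psi_{-v(x)}(x)).$$
Then $\chi\in C_c^\infty(N)$ and $\chi=1$ near $\gamma$. For small $\eta>0$, we have $Xv=1$ and $X\chi=0$ wherever $|v|\le2\eta$ and $\nabla\chi\ne0$.

Let $N'$ be the component of $\operatorname{int}\{\chi=1\}\cap\{|v|<\eta\}$ containing $\gamma$. Given $\Phi$, choose $0<\mu<1$ with $\mu|\nabla(v\circ\Phi)|\le1$ on $N'$. Choose a smooth $\phi:\mathbb R\to\mathbb R$ with
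$$0<\phi'\le3,\qquad\phi(t)=\mu t\ \text{ for }|t|\le\eta,\qquad\phi(t)=t\ \text{ for }|t|\ge2\eta.$$
Set $v_1=v+\chi\,(\phi(v)-v)$. Then
$$\nabla v_1=(1-\chi+\chi\phi'(v))\nabla v+(\phi(v)-v)\nabla\chi.$$
Where the second term is nonzero, $Xv_1>0$. Elsewhere $\nabla v_1$ is a positive multiple of $\nabla v$. Also $v_1=\mu v$ on $N'$, and $\phi(0)=0$. This proves the first two assertions.

The difference $v_1\circ\Phi-v$ is supported in $N\cap\{|v|\le2\eta\}$ and is bounded by $4\eta$. By the choice of $\mu$, its gradient is bounded independently of $\eta$ and $\Phi$. Since $\{v=0\}$ is null, its norm tends to zero with $\eta$, uniformly in $\Phi$. ∎

Now let $v$ be the analytic function from Theorem 3. Add small constants near its critical points, using cutoffs with arbitrarily small supports, to make the critical values distinct. This creates no new critical points. It suffices to prove (a) and (b) with smooth functions, since Whitney's theorem restores analyticity as in §4.4.

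**Proof of (a).** There are finitely many critical points $a\in K$. By Lemma 5, the level component through each one is noncompact. Level sets of $v$ are locally path connected by the Morse lemma. So a path in this component joins $a$ to a point $a'\notin K$.

These paths lie on different levels, so they have disjoint neighbourhoods. Apply Lemma 8 to each path, with $\Phi(a')=a$. This moves every critical point out of $K$.

**Proof of (b).** Here $\Omega$ is simply connected. By the Riemann mapping theorem, it has an exhaustion by closed discs $D_k$ with analytic boundaries that avoid the critical points. We perform the adjustment of critical values away from these boundaries. Each $v|_{\partial D_k}$ is then analytic, and it is nonconstant by monotonicity. So finitely many points divide $\partial D_k$ into open arcs on which $v$ is strictly monotone.

Four smooth level branches leave each saddle. None returns to the saddle, since $v$ would be constant inside the resulting loop. As the critical values are distinct, all four branches are proper rays.

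*For each $k$, all but finitely many saddles have a branch that misses $D_k$.* To see this, discard the finitely many saddles that lie in $D_k$ or share their value with a division point of $\partial D_k$. Suppose three branches from a remaining saddle meet $D_k$. Their first points of contact have the same value, so they lie in three different arcs of $\partial D_k$.

Two saddles cannot use the same three arcs. Otherwise their disjoint triods, the subarcs joining corresponding contact points, and a triod inside $D_k$ would embed $K_{3,3}$ in the plane. There are finitely many triples of arcs, so the claim follows.

For each saddle, choose a branch $\gamma:[0,\infty)\to\Omega$ that misses $D_k$ for the largest possible $k$, or any branch if there is no such $k$. These rays are disjoint and, by the claim, form a locally finite family. Choose a locally finite family of neighbourhoods of all the arcs $\gamma([j,j+1])$, with neighbourhoods belonging to different rays disjoint.

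Along each ray, apply Lemma 8 successively to $\gamma([j,j+1])$ for $j=0,1,\dots$. Take $\Phi$ to be the time-one map of a vector field compactly supported in $N'$, tangent to the smoothly prolonged ray, and equal to $-\gamma'$ on this arc. Then
$$\Phi(\gamma([j+1,\infty)))=\gamma([j,\infty)).$$
After this step, the saddle is at $\gamma(j+1)$ and the function is still constant on the remaining ray. So the construction can continue.

Choose all the errors summable, with small sum. The modifications are locally finite, so the limit is smooth. It has no critical points.

**Proof of (c).** A bounded Lipschitz domain admits a smooth vector field that points uniformly inward along its boundary. Its flow $\Theta_s$ satisfies $\Theta_s(\overline\Omega)\subset\Omega$ for small $s>0$, and $\|u\circ\Theta_s-u\|\to0$ as $s\downarrow0$.

Fix a small $s$ and apply (a) with $K=\Theta_s(\overline\Omega)$. Then $v\circ\Theta_s$ is close to $u$, is smooth near $\overline\Omega$, and has no critical points on $\overline\Omega$. Approximate it in $C^1(\overline\Omega)$ by a polynomial. ∎

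**The topological hypothesis cannot be dropped.** Let $u(z)=\log|z^2-1|$ on $\Omega=\{|u|<1\}\subset\mathbb C$, and let $v$ be smooth with $|v-u|<\frac18$. The two components of $\{u\le-\frac12\}$ are separated in $\{v\le-\frac14\}$ but joined in $\{v\le\frac14\}$. Since $\{|v|\le\frac14\}$ is compact, the deformation lemma of Morse theory forces a critical point of $v$ in the fixed compact set $\{|u|\le\frac12\}$.
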